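# A detour is one more inspection: short proofs for fare evasion in transit networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correa, Harks, Kreuzen and Matuschke proved that a fare evader who fixes her route in advance pays at most 4/3 times as much as one who reroutes after being caught. We show that this is the AM–GM inequality for two numbers, once a detour is counted as one more inspection. The same lemma proves their $(1-1/e)$-approximation for the network operator, and raises their guarantee against adaptive passengers from $\frac34(1-1/e)$ to $1-1/e$. We also give a short uncrossing proof of their theorem on series-parallel graphs.

## 1. The model and the results

Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ arcs. Arc $a$ has travel cost $c_a\ge0$ and is inspected with probability $p_a$. Inspections are independent unless stated otherwise. A passenger travels from $s$ to $t$ without a ticket and pays a fine $F$ the first time she is inspected. We assume $F>0$, since the problems are trivial for $F=0$. In algorithmic statements all data are rational.

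Let $S$ be the least travel cost of an $s$–$t$ path. For a path $P$, let $\pi(P)$ be the probability that no arc of $P$ is inspected.

- A **non-adaptive** passenger follows $P$ to the end. Her expected cost is $f_N(P)=c(P)+F(1-\pi(P))$.
- An **adaptive** passenger follows $P$ until she is caught. She then finishes the current arc and takes a shortest path to $t$. Her expected cost is denoted $f_A(P)$.

Let $\mathrm{OPT}_N$ and $\mathrm{OPT}_A$ be the minima of these costs over $s$–$t$ paths, and define the *excess costs*
$$N=\mathrm{OPT}_N-S,\qquad A=\mathrm{OPT}_A-S .$$
Rerouting never hurts, and evading along a shortest path costs at most $S+F$. Hence
$$0\le A\le N\le F. \tag{1}$$

In the **operator's flexible-fare problem** there are pairs $(s_i,t_i)$ with demands $d_i\ge 0$, and a budget $B$. The operator chooses $p\in[0,1]^E$ with $\sum_a p_a\le B$. The highest fare that pair $i$ will pay is its excess cost, $N_i(p)$ or $A_i(p)$. Depending on the type of passenger, the operator therefore maximizes
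$$R_N(p)=\sum_i d_iN_i(p)\qquad\text{or}\qquad R_A(p)=\sum_i d_iA_i(p).$$

### Previously known results

The model and the following results are due to Correa, Harks, Kreuzen and Matuschke [1]. All numbering and comparisons refer to the arXiv version of [1].

**(a) The adaptivity gap.** $\mathrm{OPT}_N\le\frac43\mathrm{OPT}_A$, even for correlated inspections, and this is tight (Theorem 4). The stronger bound $N\le\frac43A$ also holds (Lemma B1).

**(b) The operator's problem.** A linear program gives a $(1-1/e)$-approximation for $R_N$ (Theorem 6) and a $\frac34(1-1/e)$-approximation for $R_A$ (Corollary 2).

**(c) Series-parallel graphs.** On a two-terminal series-parallel graph, $f_N$ can be minimized in polynomial time (Theorem 2).

I take (a), the bound stated in the abstract of [1], as the main theorem. I also reprove (b), its principal application, and (c), which has the longest proof in [1]. I know of no simpler proofs or better guarantees in the later literature. The follow-up [2] studies adaptivity in a different model, with a single checkpoint.

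### What is new

Put $\rho_k=1-(1-1/k)^k$. Then $\rho_2=3/4$, and $\rho_k>1-1/e$ for all $k\ge1$.

**Theorem 1.** For any joint distribution of inspections,
$$A\ \ge\ N-\frac{N^2}{4F}\ \ge\ \frac34N .$$
In particular $\mathrm{OPT}_N\le\frac43\mathrm{OPT}_A$. The first inequality is tight for every value of $N/F\in[0,1]$, and the factor $4/3$ is attained.

**Theorem 2.** One can compute in polynomial time a feasible $p^*$ such that, for every feasible $p$,
$$R_N(p^*)\ge R_A(p^*)\ge\rho_nR_N(p)\ge\rho_nR_A(p).$$
Thus $p^*$ is a $(1-1/e)$-approximation for both types of passenger at once.

**Theorem 3.** If $G$ is series-parallel with terminals $s$ and $t$, a path minimizing $f_N$ can be computed in polynomial time.

The main contribution is the proofs. Beyond (a)–(c), Theorem 1 gives the exact trade-off between $A$ and $N$. Theorem 2 improves the adaptive guarantee from about $0.474$ to about $0.632$. No result of [1] is used.

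## 2. The adaptivity gap

In this section and the next, we choose the unit of money so that $F=1$.

A passenger who is caught has excess cost at least $1$. A detour of cost $\delta\le1$ is therefore at least as bad for an adaptive passenger as one more inspection, which fines her with probability $\delta$ if she has escaped all the others. The following lemma makes this precise.

**Lemma 4.** Let $P$ be an $s$–$t$ path, and write $\pi(P)=\prod_{j=1}^{k-1}(1-x_j)$ in any way with $x_j\in[0,1]$. If $0\le y\le1$ and $y\le c(P)-S+\sum_{j<k}x_j$, then
$$f_A(P)-S\ \ge\ 1-(1-y/k)^k\ \ge\ \rho_k\,y .$$

*Proof.* Put $x_k=\min\{1,c(P)-S\}$, so that $x_1+\dots+x_k\ge y$. The passenger pays at least $S+1$ if she is caught, and at least $S+x_k$ otherwise. By AM–GM,
$$f_A(P)-S\ \ge\ 1-\pi(P)+\pi(P)x_k\ =\ 1-\prod_{j=1}^k(1-x_j)\ \ge\ 1-(1-y/k)^k .$$
The last expression is concave in $y$, and it equals $\rho_ky$ at $y=0$ and $y=1$. ∎

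The AM–GM and concavity steps are the familiar ones from the MAX SAT analysis of Goemans and Williamson [3]. The split into caught and not caught is also the starting point of [1]. The new step is to put the detour inside the product.

**Proof of Theorem 1.** Let $P$ minimize $f_A$, and put $x_1=1-\pi(P)$. Then $0\le N\le1$ by (1), and $N\le f_N(P)-S=c(P)-S+x_1$. Lemma 4 with $k=2$ and $y=N$ gives
$$A\ \ge\ 1-(1-N/2)^2\ =\ N-N^2/4\ \ge\ \tfrac34N .$$
Adding $S\ge\frac34S$ gives $\mathrm{OPT}_A\ge\frac34\mathrm{OPT}_N$. Independence was not used.

For tightness, make the two numbers in AM–GM equal. Given $y\in[0,1]$, take an arc $s\to v$ with $(c,p)=(0,y/2)$, and two parallel arcs $v\to t$ with $(c,p)=(0,1)$ and $(c,p)=(y/2,0)$. Then $S=0$. The first path has $f_N=f_A=1$, and the second has $f_N=y$ and $f_A=y-y^2/4$. So $N=y$ and $A=y-y^2/4$. At $y=1$ the ratio is $4/3$; up to scaling, this case is the example of [1]. ∎

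## 3. The operator's problem

Theorem 1 treated all inspections on a path as one factor in Lemma 4. Theorem 2 uses one factor for each arc.

**Proof of Theorem 2.** Let $S_i=\operatorname{dist}_c(s_i,t_i)$, and define
$$L_i(p)=\min\{1,\ \operatorname{dist}_{c+p}(s_i,t_i)-S_i\}.$$
We claim that, for every $p$,
$$\rho_nL_i(p)\ \le\ A_i(p)\ \le\ N_i(p)\ \le\ L_i(p). \tag{2}$$
The last two inequalities follow from (1) and the union bound $1-\pi(P)\le\sum_{a\in P}p_a$. For the first, apply Lemma 4 to an optimal adaptive path with $k=n$ and $y=L_i(p)$. Take $x_1,\dots,x_{n-1}$ to be the inspection probabilities of its arcs, padded with zeros.

Let $p^*$ maximize $L(p)=\sum_id_iL_i(p)$ over the feasible $p$. By (2),
$$R_N(p^*)\ge R_A(p^*)\ge\rho_nL(p^*)\ge\rho_nL(p)\ge\rho_nR_N(p)\ge\rho_nR_A(p).$$

Finally, $p^*$ is computed by the linear program
$$\begin{aligned}
\text{maximize}\quad&\textstyle\sum_i d_iz_i\\
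\text{subject to}\quad& z_i\le1,\qquad z_i\le u_i(t_i)-u_i(s_i)-S_i&&\text{for all } i,\\
&u_i(w)-u_i(v)\le c_a+p_a&&\text{for all } i\text{ and } a=(v,w)\in E,\\
&\textstyle\sum_ap_a\le B,\qquad p\in[0,1]^E .
\end{aligned}$$
Indeed, for fixed $p$, the largest feasible value of $u_i(t_i)-u_i(s_i)$ is $\operatorname{dist}_{c+p}(s_i,t_i)$ by shortest-path duality. So the largest feasible $z_i$ is $L_i(p)$. ∎

This is the linear program of [1] with the cap $z_i\le1$ written out. The program displayed there omits the cap, although the analysis uses one.

## 4. Series-parallel graphs

A two-terminal series-parallel digraph is built from single arcs by series and parallel compositions. Such a decomposition can be found in linear time [6].

Associate with each path $P$ the line
$$\ell_P(x)=c(P)-x\,\pi(P),\qquad x\ge0,$$
so that $f_N(P)=F+\ell_P(F)$. The *envelope* of a finite set of paths is the pointwise minimum of their lines. To *prune* a set, delete paths one at a time for as long as this is possible without changing the envelope.

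In a pruned set, each line is strictly lowest at some $x\ge0$. Hence its paths have distinct values of $\pi$, and a path with larger $\pi$ has strictly larger $c$.

Write $\mathcal P\mathcal Q$ for the set of concatenations $PQ$ with $P\in\mathcal P$ and $Q\in\mathcal Q$.

**Algorithm.** Compute a list $\mathcal L(H)$ for each graph $H$ in the decomposition:
$$\mathcal L(H)=\begin{cases}
\{a\}&\text{if $H$ is a single arc $a$,}\\
\operatorname{prune}\big(\mathcal L(H_1)\cup\mathcal L(H_2)\big)&\text{if $H$ is $H_1$ and $H_2$ in parallel,}\\
\operatorname{prune}\big(\mathcal L(H_1)\,\mathcal L(H_2)\big)&\text{if $H$ is $H_1$ and $H_2$ in series.}
\end{cases}$$
Return a path in $\mathcal L(G)$ that minimizes $f_N$.

**Lemma 5.** If $\mathcal P$ and $\mathcal Q$ are pruned, then $|\operatorname{prune}(\mathcal P\mathcal Q)|\le|\mathcal P|+|\mathcal Q|$.

*Proof.* Number the paths $P_i\in\mathcal P$ and $Q_j\in\mathcal Q$ by increasing $\pi$, and let $\ell_{ij}$ be the line of $P_iQ_j$.

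Let $i<i'$ and $j<j'$. The line $\ell_{i'j'}$ starts higher than $\ell_{ij}$ and falls faster, so the two meet at some $x_0>0$. At $x_0$,
$$\ell_{ij'}+\ell_{i'j}-\ell_{ij}-\ell_{i'j'}=x_0\big(\pi(P_{i'})-\pi(P_i)\big)\big(\pi(Q_{j'})-\pi(Q_j)\big)>0 .$$
So one of $\ell_{ij'}$ and $\ell_{i'j}$ passes strictly above the meeting point. Its slope lies weakly between those of $\ell_{ij}$ and $\ell_{i'j'}$. It is therefore strictly above $\ell_{ij}$ for $x\le x_0$ and strictly above $\ell_{i'j'}$ for $x\ge x_0$, and pruning deletes it.

Thus the surviving pairs $(i,j)$ form a chain in the coordinatewise order. In particular their sums $i+j$ are distinct, which gives the bound. ∎

**Proof of Theorem 3.** We show by induction that $\mathcal L(H)$ has the same envelope as the set of all paths between the terminals of $H$. This is clear for an arc and for a parallel composition. For a series composition, use
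$$\ell_{PQ}(x)=c(Q)+\ell_P\big(x\pi(Q)\big)=c(P)+\ell_Q\big(x\pi(P)\big).$$
At any given $x\ge 0$, these identities let us replace $P$ by a member of $\mathcal L(H_1)$, and then $Q$ by a member of $\mathcal L(H_2)$, without increasing $\ell_{PQ}(x)$. This completes the induction. Taking $H=G$ and $x=F$ shows that the output is optimal.

By Lemma 5 and induction, $|\mathcal L(H)|\le|E(H)|$. So each of the $m-1$ compositions prunes at most $m^2$ lines. Testing whether a line is strictly lowest somewhere means solving linear inequalities in one variable. Each coefficient of a line is a sum of at most $m$ numbers $c_a$ or, up to sign, a product of at most $m$ numbers $1-p_a$. The algorithm therefore runs in polynomial time in exact rational arithmetic. ∎

Combined with Gusfield's doubling argument for parametric shortest paths [4], Lemma 5 also applies to arbitrary digraphs. Nikolova, Kelner, Brand and Mitzenmacher [5] obtained the same type of bound for other nonlinear path objectives.

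**Corollary 6.** On any digraph, $f_N$ can be minimized exactly in time $n^{O(\log n)}$ times a polynomial in the input size.

*Proof.* Extend $c$ and $\pi$ to walks, counting arcs with multiplicity. Let $\mathcal L_0(u,v)$ be a pruning of the set of $u$–$v$ walks with at most one arc, and put
$$\mathcal L_{r+1}(u,v)=\operatorname{prune}\Big(\bigcup_{w\in V}\operatorname{prune}\big(\mathcal L_r(u,w)\,\mathcal L_r(w,v)\big)\Big).$$
As above, $\mathcal L_r(u,v)$ has the same envelope as the set of $u$–$v$ walks with at most $2^r$ arcs. By Lemma 5, whose proof applies unchanged to walks, it has at most $(m+1)(2n)^r$ members. Take the best walk in $\mathcal L_r(s,t)$ for $r=\lceil\log_2n\rceil$ and delete its cycles. This neither increases $c$ nor decreases $\pi$. ∎

## 5. Comparison with the original proofs

**The adaptivity gap.** The proof in [1] is already short, but it must maximize a four-variable ratio with a minimum in the numerator. The location of the maximizer is asserted in the main text. It is justified by a two-case perturbation argument in the appendix, where the bound is proved again for excess costs. Here both forms follow from AM–GM for two numbers, with no optimization problem to solve. The equality case of AM–GM supplies the extremal examples.

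**The operator's problem.** In [1], the adaptive guarantee is the product of two separately proved estimates: the gap $3/4$ and the linearization loss $1-1/e$. Here these are the cases $k=2$ and $k=n$ of one lemma. Theorem 2 does not pass through Theorem 1, so the factor $3/4$ is never lost.

**Series-parallel graphs.** The recursion on the decomposition and the list size $|E(H)|$ come from [1]. There, each candidate path carries an interval of possible values of $\pi(P^*)$, where $P^*$ is a globally optimal path. The endpoints come from an exchange lemma, and a three-part invariant is maintained through both kinds of composition. Here the intervals and the exchange lemma are gone. The algorithm keeps a lower envelope, and one uncrossing identity bounds its size.
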